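\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tree}{\mathbb{T}}
\newcommand{\eval}[2]{\llbracket #1 \rrbracket_{#2}}
\newcommand{\up}[1]{\lceil\!\!\lceil #1 \rceil\!\!\rceil}
\newcommand{\rd}{r_{\mathrm{d}}}
\newcommand{\rtf}{r_{\mathrm{tf}}}
\newcommand{\rf}{r_{\mathrm{f}}}
\DeclareMathOperator{\fun}{fun}

\title{Local Runtime Bounds for Recursive Integer Programs by Counting Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Local Runtime Bounds by Counting Frames}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lommen and Giesl showed that a triple of ranking functions yields a runtime bound for integer programs with arbitrary recursion. Their proof derives a recurrence in two parameters by one induction and estimates its solution by another. In this paper, we obtain the theorem from a direct count: cutting an evaluation tree at its function calls leaves a tree of paths, and the three ranking functions bound its height, its degree, and the cost of each path. The proof needs no recurrence, covers any number of calls per transition at once, and gives a slightly smaller bound. A refinement of the count determines the exact worst case.
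\end{abstract}

\section{Introduction}

Many techniques for automatic complexity analysis rely on ranking functions, e.g., \cite{AAGP11,ADFG10,BEFFG16}. For a loop, their soundness is easy to see, since a positive integer can only decrease so often. With non-tail recursion, runs become trees, and one has to turn bounds for single paths into a bound for the whole tree.

To handle programs that mix loops and recursion, Lommen and Giesl \cite{LG25} introduced \emph{function call ranking functions} ($\rho$-RFs). Such a function has three components. On every path of an evaluation tree, they permit at most $n_0$ steps with the transition $t$ under consideration (unless $t$ is recursive), $n_1$ steps with recursive transitions, and $n_2$ recursive calls. The central theorem on $\rho$-RFs \cite[Sect.~3.1 and App.~B]{LG25} states that the whole tree then has at most
\[
  n_0 + n_2\cdot(1+(1+k)\cdot n_0)\cdot(k\cdot n_1)^{n_2}
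\]
steps with $t$, where $k$ is the maximal number of recursive calls in a transition. The proof in \cite{LG25} first shows by induction on $n_1+n_2$ that the number of steps is dominated by a solution of
\[
  \mathcal{R}(n_1,n_2) = 1+n_0+\mathcal{R}(n_1-1,n_2)+k\cdot\mathcal{R}(n_1,n_2-1).
\]
Then it verifies the closed form by an induction on $n_2$, within which the recurrence is unrolled along $n_1$. This calculation is carried out for $k=1$ and left to analogy for larger $k$.

We show that the recurrence and both of these inductions can be dropped.

\begin{example}\label{ex:intro}
Consider the following procedure for $x,y,z\geq 0$.
\[
\begin{array}{l}
  \textbf{f}(x,y,z)\textbf{:}\\
  \quad\textbf{while } y>0\wedge z>0 \textbf{ do } \{\, w\gets \textbf{f}(x,y,z-1);\ y\gets y-1 \,\}\\
  \quad\textbf{while } x>0 \textbf{ do } \{\, x\gets x-1 \,\}\\
  \quad\textbf{return } 0
\end{array}
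\]
Each invocation of \textbf{f} makes at most $y$ calls itself, and calls are nested at most $z$ deep. So there are at most $1+y+\dots+y^z\leq 1+z\cdot y^z$ invocations. Each of them iterates the second loop $x$ times, which gives at most $x\cdot(1+z\cdot y^z)$ iterations in total.
\end{example}

The reasoning of Ex.~\ref{ex:intro} works for every program with a $\rho$-RF. It is the classical node count for trees of bounded degree and height, which Albert et al.\ \cite{AAGP08,AAGP11} use in cost analysis. Our contribution is to apply it to whole invocations (\emph{frames}) instead of single configurations, and to observe that a $\rho$-RF provides exactly the three numbers that it needs.

\paragraph{Structure:}
Sect.~\ref{sec:its} recalls the program model of \cite{LG25}. In Sect.~\ref{sec:rb}, we derive runtime bounds from $\rho$-RFs by counting frames. Sect.~\ref{sec:tight} sharpens the count to a tight bound; it is not needed for the main theorem. We discuss related work in Sect.~\ref{sec:concl}. The complete proofs are in App.~\ref{app:proofs}, and they use no result of \cite{LG25}.

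\section{Recursive Integer Transition Systems}\label{sec:its}

We describe programs and their evaluation in Sect.~\ref{sec:syntax}, and the bounds that we aim for in Sect.~\ref{sec:bounds}. All notions in this section are from \cite{LG25}.

\subsection{Syntax and Semantics}\label{sec:syntax}

Let $\V$ be a finite set of variables. A \emph{state} is a map $\sigma:\V\to\ZZ$, and $\eval{e}{\sigma}$ is the value of the expression $e$ in $\sigma$. The symbol $\bot$ stands for a state that is not yet known.

\begin{definition}[$\rho$-ITS]
An \emph{integer transition system with function calls} ($\rho$-ITS) consists of
\begin{itemize}
\item a finite set $\Loc$ of \emph{locations}, including an initial location $\ell_0$,
\item a set $\Omega\subseteq\Loc$ of \emph{return locations}, with a return variable $v_\ell\in\V$ for each $\ell\in\Omega$,
\item a finite set $\F$ of \emph{function calls} $\ell(\zeta)$, where $\ell\in\Loc\setminus\{\ell_0\}$ and $\zeta:\V\to\ZZ[\V]$,
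\item a finite set $\T$ of \emph{transitions} $(\ell,\varphi,\eta,\ell')$, where $\ell\in\Loc$, $\ell'\in\Loc\setminus\{\ell_0\}$, the guard $\varphi$ is a conjunction of polynomial inequations, and $\eta:\V\to\ZZ[\V\cup\F]$.
\end{itemize}
We write $\fun(t)$ for the set of calls that occur in the update $\eta$ of a transition $t$.
\end{definition}

\begin{example}\label{ex:its}
For $k\geq1$, the $\rho$-ITS $P_k$ has the variables $x,y,z,w$, the locations $\ell_0,f,g$, and the return location $g$ with $v_g=w$. Its calls are $\rho_i=f(\zeta_i)$ for $1\leq i\leq k$, where $\zeta_i(z)=z-1$ and $\zeta_i(w)=i$. Its transitions are as follows, where variables that are not mentioned keep their values.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
 t_0: & \ell_0\to f & \mathit{true} & \\
 t_1: & f\to f & x\geq0\wedge y>0\wedge z>0 & y\gets y-1,\ \ w\gets\rho_1+\dots+\rho_k\\
 t_2: & f\to f & x>0 & x\gets x-1\\
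 t_3: & f\to g & \mathit{true} &
\end{array}
\]
This is a variant of Ex.~\ref{ex:intro} with $k$ calls per iteration, in which the two loops may interleave.
\end{example}

An evaluation grows a tree whose nodes are labeled with \emph{configurations} $(\ell,\sigma)$, where $\sigma$ is a state or $\bot$.

\begin{definition}[Evaluation]\label{def:eval}
Let $t=(\ell,\varphi,\eta,\ell')$ be a transition.
\begin{itemize}
\item A \emph{$t$-step} picks a leaf $(\ell,\sigma)$ where $\sigma\neq\bot$ satisfies $\varphi$. It adds a \emph{$t$-edge} to a new child $(\ell',\sigma')$, where $\sigma'(v)=\eval{\eta(v)}{\sigma}$ if $\fun(t)=\emptyset$, and $\sigma'=\bot$ otherwise. For each $\rho=\tilde\ell(\zeta)\in\fun(t)$, it also adds a \emph{call edge} labeled $\rho$ to a new child $(\tilde\ell,\tilde\sigma)$, where $\tilde\sigma(v)=\eval{\zeta(v)}{\sigma}$.
\item An \emph{$\varepsilon$-step} picks a $t$-edge from $(\ell,\sigma)$ to $(\ell',\bot)$ such that for each $\rho\in\fun(t)$, the $\rho$-child of $(\ell,\sigma)$ has a path to some $(\ell_\rho,\sigma_\rho)$ with $\ell_\rho\in\Omega$ and $\sigma_\rho\neq\bot$. It replaces $\bot$ by the result of applying $\eta$ to $\sigma$, where each $\rho$ takes the value $\sigma_\rho(v_{\ell_\rho})$.
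\end{itemize}
For $\T'\subseteq\T$, a \emph{$\T'$-tree} results from a single node $(\ell,\sigma)$ with $\sigma\neq\bot$ by finitely many $\varepsilon$-steps and steps with transitions from $\T'$.
\end{definition}

Only leaves are extended, and $\varepsilon$-steps add no edges. So every inner node has exactly one outgoing transition edge, and one outgoing call edge for each call in that transition. This is the property of the semantics on which our proof rests.

\subsection{Local Runtime Bounds}\label{sec:bounds}

From now on, we fix a subprogram $\emptyset\neq\T'\subseteq\T$ and a transition $t\in\T'$. Let $\Loc_{\T'}$ be the set of start locations of $\T'$, and let $|\tree|_t$ be the number of $t$-edges in a tree $\tree$. The \emph{bounds} that we need are built from $\NN$ and $\V$ by sums, products, and powers $p^b$ with $p\in\NN[\V]$. They are evaluated in the state $|\sigma|$ of absolute values. For $p\in\ZZ[\V]$, the bound $\up{p}$ results from replacing all coefficients by their absolute values. Thus, $\eval{p}{\sigma}\leq\eval{\up{p}}{|\sigma|}\in\NN$.

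\begin{definition}[Local Runtime Bound]
A map $\mathcal{RB}$ from $\Loc_{\T'}$ to bounds is a \emph{local runtime bound} for $t$ w.r.t.\ $\T'$ if $|\tree|_t\leq\eval{\mathcal{RB}(\ell)}{|\sigma|}$ holds for every $\T'$-tree $\tree$ with a root $(\ell,\sigma)$ where $\ell\in\Loc_{\T'}$.
\end{definition}

\section{Computation of Runtime Bounds}\label{sec:rb}

We recall $\rho$-RFs in Sect.~\ref{sec:rf} and turn them into local runtime bounds in Sect.~\ref{sec:frames}.

\subsection{Ranking Functions}\label{sec:rf}

A call $\ell(\zeta)$ in a transition of $\T'$ is \emph{recursive} if $\ell\in\Loc_{\T'}$. A transition of $\T'$ is \emph{recursive} if it contains a recursive call. Let $k$ be the maximal number of recursive calls in a transition of $\T'$ (called $\mathrm{nfc}(\T')$ in \cite{LG25}).

For $r:\Loc\to\ZZ[\V]$ and a node $u$ labeled $(\ell,\sigma)$, let $r(u)=\eval{r(\ell)}{\sigma}$, and let $r(u)=0$ if $\sigma=\bot$. We say that $r$ \emph{ranks} an edge $u\to u'$ if $r(u)>r(u')$ and $r(u)>0$.

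\begin{definition}[Function Call Ranking Function \cite{LG25}]\label{def:rrf}
A triple $\langle\rd,\rtf,\rf\rangle$ of maps $\Loc\to\ZZ[\V]$ is a \emph{$\rho$-RF} for $t$ w.r.t.\ $\T'$ if the following holds in all $\T'$-trees.
\begin{enumerate}
\item[(a)] None of $\rd,\rtf,\rf$ increases along an edge that is labeled with a transition or a recursive call.
\item[(b)] If $t$ is not recursive, then $\rd$ ranks every $t$-edge.
\item[(c)] $\rtf$ ranks every edge that is labeled with a recursive transition.
\item[(d)] $\rf$ ranks every edge that is labeled with a recursive call.
\end{enumerate}
\end{definition}

Conditions (a)--(d) and the resulting bound must refer to the same start configurations. If the conditions are only imposed on edges that are reachable from $\ell_0$, as in the wording of \cite{LG25}, then the bound can only be claimed for reachable roots, since an unreachable loop satisfies them vacuously. Our proofs use (a)--(d) just for the one tree whose edges are counted. Hence, they cover this variant as well, because a $\T'$-tree with a reachable root has only reachable edges.

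\begin{example}\label{ex:rrf}
In $P_k$, let $\T'=\{t_1,t_2,t_3\}$. All calls are recursive, and $t_1$ is the only recursive transition. Let $\rd$, $\rtf$, and $\rf$ map every location to $x$, $y$, and $z$, respectively. Then $\rd$ ranks the $t_2$-edges, $\rtf$ ranks the $t_1$-edges, and $\rf$ ranks the call edges. No edge increases $x$, $y$, or $z$; for $t_1$-edges that end in $\bot$, this is ensured by the guard. So we have a $\rho$-RF for both $t_1$ and $t_2$.
\end{example}

\subsection{From Ranking Functions to Local Runtime Bounds}\label{sec:frames}

Non-recursive calls lead to leaves and can be discarded. If we also cut the remaining call edges, then the tree falls apart into paths, which we call \emph{frames}. The call edges arrange these frames in a tree again, and each component of a $\rho$-RF controls one of its parameters: $\rf$ bounds the height, $k\cdot\rtf$ bounds the number of children, and $\rd$ bounds the number of non-recursive $t$-steps per frame. A recursive $t$-step is charged to a frame that it creates. This leads to the following theorem.

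\begin{theorem}[Local Runtime Bounds by $\rho$-RFs]\label{thm:main}
Let $\langle\rd,\rtf,\rf\rangle$ be a $\rho$-RF for $t$ w.r.t.\ $\T'$. For $\ell\in\Loc_{\T'}$, let $b_0=\up{\rd(\ell)}$, $b_1=\up{\rtf(\ell)}$, and $b_2=\up{\rf(\ell)}$. Then
\[
  \mathcal{RB}(\ell) \;=\; b_0+b_2\cdot(1+b_0)\cdot(k\cdot b_1)^{b_2}
\]
is a local runtime bound for $t$ w.r.t.\ $\T'$.
\end{theorem}

Thm.~\ref{thm:main} contains both versions of the theorem of Lommen and Giesl. The general bound of \cite[App.~B]{LG25} has the larger factor $1+(1+k)\cdot b_0$ in place of $1+b_0$. The bound $b_0+b_2\cdot(1+2\cdot b_0)\cdot b_1^{b_2}$ of \cite[Sect.~3.1]{LG25} is for transitions with at most one call, where $k\leq1$, so it is at least $\mathcal{RB}(\ell)$ as well.

\begin{example}
For $P_k$ and the $\rho$-RF of Ex.~\ref{ex:rrf}, we obtain the bound $x+z\cdot(1+x)\cdot(k\cdot y)^z$ for $t_2$. For the recursive transition $t_1$, we may replace $\rd$ by $0$ and get $z\cdot(k\cdot y)^z$.
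\end{example}

\section{Tight Runtime Bounds}\label{sec:tight}

Thm.~\ref{thm:main} allows every frame to have as many children as the first one. However, $\rtf$ is not reset by a call. So if we record the value of $\rtf$ at each call on the way to a frame, then we obtain a non-increasing sequence. Counting only such sequences gives the exact worst case.

\begin{theorem}[Tight Bounds for $\rho$-RFs]\label{thm:tight}
In the setting of Thm.~\ref{thm:main}, let $k\geq1$, let $\tree$ be a $\T'$-tree with root $(\ell,\sigma)$, and let $n_i=\eval{b_i}{|\sigma|}$. Then
\[
  |\tree|_t\leq
  \begin{cases}
    S, & \text{if $t$ is recursive,}\\
    n_0\cdot(1+k\cdot S), & \text{otherwise,}
  \end{cases}
  \qquad\text{where } S=\sum_{j=1}^{n_2}k^{j-1}\binom{n_1+j-1}{j}.
\]
For all $k\geq1$ and $n_0,n_1,n_2\in\NN$, both bounds are attained in $P_k$.
\end{theorem}

To use this result in an automated analysis, one can over-approximate it by an expression without binomial coefficients.

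\begin{corollary}[Exchanging Base and Exponent]\label{cor:poly}
In the setting of Thm.~\ref{thm:main} with $k\geq1$, the map $\ell\mapsto(1+b_0)\cdot k^{b_2}\cdot(1+b_2)^{b_1}$ is also a local runtime bound for $t$ w.r.t.\ $\T'$.
\end{corollary}

So for $k=1$, the runtime is polynomial whenever $b_1$ is a constant.

\begin{example}
Start $P_1$ at $f$ with $x\geq0$, $y=2$, and $z\geq0$. In the worst case, $t_1$ is applied exactly $\binom{z+2}{2}-1$ times. With $\rd=0$, Cor.~\ref{cor:poly} yields $(1+z)^2$, whereas Thm.~\ref{thm:main} and \cite{LG25} yield $z\cdot2^z$.
\end{example}

\section{Conclusion and Related Work}\label{sec:concl}

We proved the theorem on local runtime bounds by $\rho$-RFs by counting the frames of an evaluation tree, and we determined the best bound that depends only on $k$ and the initial values of the three ranking functions. The other parts of the framework of \cite{LG25}, i.e., the lifting of local to global bounds and the inference of size bounds, are separate results that we did not treat. As the lifting accepts any local runtime bound, our bounds can be used there directly.

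\subsection{Related Work}

The program model, the notion of $\rho$-RFs, and Thm.~\ref{thm:main} (with the larger factor) are due to Lommen and Giesl \cite{LG25}. Their proof is the only earlier one that we know. The subsequent description of the tool \textsf{KoAT} \cite{LMG26} refers to \cite{LG25} for function calls.

The ingredients of our proof are standard. Bounding the number of steps on a path by a ranking function goes back to Floyd's termination method \cite{Floyd67} and underlies, e.g., \cite{ADFG10,BEFFG16}. The tree of frames is the usual activation tree of a run. The closest argument is the one of Albert et al.\ \cite{AAGP08,AAGP11} for cost relations. They bound the height of an evaluation tree by a ranking function, count its nodes via the branching factor, and multiply by the cost of a node. A similar estimate for recursion with a fixed branching factor appears in \cite{DallOlio26}.

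In these works, the branching factor is a constant. Moreover, their count does not apply to the nodes of a $\T'$-tree, whose height need not be bounded: transitions that are not ranked may loop forever. Passing to frames removes this obstacle, and the constant branching factor is replaced by the input-dependent value $k\cdot n_1$.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Thm.~\ref{thm:main}}

Let $\tree$ be a $\T'$-tree with root $(\ell,\sigma)$, and let $n_i=\eval{b_i}{|\sigma|}$. The targets of non-recursive calls are leaves, since no transition of $\T'$ starts at their locations. We delete them, which does not change $|\tree|_t$.

\emph{Paths.} By Def.~\ref{def:rrf}(a), no component of the $\rho$-RF increases along a path from the root. So at the sources of the edges that it ranks on this path, it takes distinct positive integer values, none larger than its value at the root. By (b)--(d), every path therefore has at most $n_0$ edges labeled $t$ (if $t$ is not recursive), at most $n_1$ edges labeled with recursive transitions, and at most $n_2$ call edges.

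\emph{Frames.} Every node has at most one outgoing transition edge. So removing the call edges cuts $\tree$ into paths, the frames, and the call edges connect the frames to a tree of height at most $n_2$. Call edges leave a frame only at the sources of its recursive transitions, at most $k$ at each. Hence, a frame has at most $q=k\cdot n_1$ children. As $q\in\NN$, the number $N$ of non-root frames, which is also the number of call edges, satisfies
\[
  N\;\leq\; q+q^2+\dots+q^{n_2}\;\leq\; n_2\cdot q^{n_2}.
\]

If $t$ is not recursive, then each frame has at most $n_0$ edges labeled $t$, so $|\tree|_t\leq n_0\cdot(1+N)$. If $t$ is recursive, then the source of each $t$-edge is also the source of a call edge, so $|\tree|_t\leq N$. In both cases,
\[
  |\tree|_t\;\leq\; n_0+(1+n_0)\cdot N\;\leq\; n_0+n_2\cdot(1+n_0)\cdot(k\cdot n_1)^{n_2}. \tag*{$\square$}
\]

\subsection{Proof of Thm.~\ref{thm:tight}}

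\emph{Upper bounds.} We use the frames of the previous proof. Number the recursive calls of each transition by $1,2,\dots$, and mark each call edge with the pair $(m,i)$, where $m$ is the value of $\rtf$ at its source and $i\leq k$ is the number of its call. This source also starts an edge that is ranked by $\rtf$. Hence, $1\leq m\leq n_1$, and the call edges that leave one frame have distinct marks.

So a frame of depth $j$ is determined by the word $(m_1,i_1)\cdots(m_j,i_j)$ of the marks on the path that leads to it. We have $j\leq n_2$, and Def.~\ref{def:rrf}(a) gives $n_1\geq m_1\geq\dots\geq m_j\geq1$. For each $j\geq1$, there are $k^j\binom{n_1+j-1}{j}$ such words. Thus, there are at most $1+k\cdot S$ frames, which proves the bound for non-recursive $t$. If $t$ is recursive, then each $t$-edge shares its source with a call edge of number $1$. These call edges lead to distinct frames whose words end in a pair $(m,1)$, and there are $S$ such words.

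\emph{Tightness.} Take $P_k$ with the $\rho$-RF of Ex.~\ref{ex:rrf}, and start at $f$ with $(x,y,z)=(n_0,n_1,n_2)$. In each frame, apply $t_1$ as long as possible, then apply $t_2$ exactly $n_0$ times, and finish with $t_3$. After each $t_1$-step, evaluate its calls in the same way and perform an $\varepsilon$-step. This process ends, as $t_1$ decreases $y$ and every call decreases $z$.

A frame that starts with $y=m$ and $z>0$ has a call edge marked $(m',i)$ for all $1\leq m'\leq m$ and $1\leq i\leq k$. The corresponding child starts with $x=n_0$, $y=m'$, and a value of $z$ that is smaller by one. So all the words above occur. Hence, the tree has $1+k\cdot S$ frames with $n_0$ edges labeled $t_2$ in each. It has $k\cdot S$ call edges, and thus $S$ edges labeled $t_1$. \qed

\subsection{Proof of Cor.~\ref{cor:poly}}

The number $1+\sum_{j=1}^{n_2}\binom{n_1+j-1}{j}$ counts the multisets over $\{1,\dots,n_1\}$ with at most $n_2$ elements. Each of them is determined by $n_1$ multiplicities from $\{0,\dots,n_2\}$. Hence, $S\leq 1+k\cdot S\leq k^{n_2}\cdot(1+n_2)^{n_1}$, and the claim follows from Thm.~\ref{thm:tight}. \qed

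\end{document}
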